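# Sharp ranges for the Pontrjagin–Thom maps of the moduli stack of stable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebert and Giansiracusa showed that the Pontrjagin–Thom maps of the boundary divisors of $\overline{\mathcal M}_{g,n}$ are surjective on homology in a range of degrees. For $n\ge1$ we determine the exact range for the separating divisors, and for all products of them, over every field. For the nonseparating divisor we raise the range from $(g-2)/4$ to $2g+1$ in characteristic $\ne2,3$. In characteristic 2 we show that surjectivity for this divisor fails in degree 4. We also prove integral splittings.

## 1. Introduction

Let $g\ge1$. All homology is that of the stack $\overline{\mathcal M}_{g,n}$. A *tail* of a stable curve is a connected subcurve without marked points that meets the rest of the curve in exactly one node. Consider the gluing immersions

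$$\xi_{\rm irr}:[\overline{\mathcal M}_{g-1,n+2}/\Sigma_2]\to\overline{\mathcal M}_{g,n},\qquad \xi_h:\overline{\mathcal M}_{g-h,n+1}\times\overline{\mathcal M}_{h,1}\to\overline{\mathcal M}_{g,n}.$$

Here $1\le h<g$, and $h\le g/2$ if $n=0$. Their fibres over a curve are its set of nonseparating nodes and its set of genus $h$ tails. Their normal bundle is the tensor product of the tangent lines to the two branches at the node.

Put $T(2)=U(1)^2$ and $N(2)=U(1)\wr\Sigma_2$. Let $V$ be the character of $U(1)$, $T(2)$ or $N(2)$ that multiplies the circle coordinates, and let $Q=\Omega^\infty\Sigma^\infty$. Ebert and Giansiracusa [EG] construct Pontrjagin–Thom maps

$$\Phi_{\rm irr}:\overline{\mathcal M}_{g,n}\to QBN(2)^V,\qquad \Phi^1_h:\overline{\mathcal M}_{g,n}\to QBT(2)^V,\qquad \Phi^0_h:\overline{\mathcal M}_{g,n}\to QBU(1)^V.$$

Fix a field $\mathbb F$ of characteristic $p\ge0$. Let $\rho(\Phi)$ be the largest $r$ such that $\Phi$ is surjective on $H_i(-;\mathbb F)$ for all $i\le r$.

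### Previous results

The main theorem of [EG] states that, over every field,

$$\rho(\Phi_{\rm irr})\ge\Big\lfloor\frac{g-2}4\Big\rfloor,\qquad \rho(\Phi_h^0)\ge\Big\lfloor\frac{g-2}{2h+2}\Big\rfloor,\qquad \rho(\Phi_h^1)\ge\Big\lfloor\min\Big(\frac{g-2}{2h+2},\frac h2-1\Big)\Big\rfloor .$$

Their Theorem 5.1 treats products of these maps, in a range that shrinks as factors are added. (I quote the arXiv text, and have not compared it with the journal version.) Galatius and Eliashberg [GE] announced a related stable result for irreducible curves.

The proof in [EG] uses Harer stability. Inserting the later stability range of Boldsen [Bo] and Randal-Williams [RW] gives about $2g/7$, $2g/(4h+3)$ and $\min(2g/(4h+3),2h/3)$ respectively. I know of no better bounds.

### New results

**Theorem A.** *Let $n\ge1$.*

1. *$\rho(\Phi^0_h)=2\lfloor g/h\rfloor+1$ over every field.*
2. *$\rho(\Phi^1_h)=2\lfloor g/h\rfloor+1$ if $0<p\le2h+1$. Otherwise $\rho(\Phi^1_h)=\min(2\lfloor g/h\rfloor+1,\,6h-1)$.*
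3. *If $p\ne2,3$, then $2g+1\le\rho(\Phi_{\rm irr})\le6g-5+2n$. For $p=3$ this holds with lower bound $2\lfloor g/2\rfloor+1$.*
4. *If $p=2$ and $g\ge3$, then $\rho(\Phi_{\rm irr})=3$.*

Parts 1–3 are special cases of a theorem about products. Let $A$ be a nonempty set of indices, each either $\rm irr$ or a tail genus $k$ as above. Put $K_{\rm irr}=N(2)$, and choose $K_k\in\{U(1),T(2)\}$ for each integer $k\in A$. Write

$$X_\alpha=BK_\alpha^V,\qquad X=\bigvee_{\alpha\in A}X_\alpha,\qquad \Phi_A:\overline{\mathcal M}_{g,n}\to\prod_{\alpha\in A} QX_\alpha\simeq QX .$$

Let $h$ be the largest integer in $A$, with $h=0$ if $A=\{\rm irr\}$. Define

$$w=\begin{cases}h&{\rm irr}\notin A,\\ \max(h,3)&{\rm irr}\in A,\ h\ge1,\\ 1&A=\{{\rm irr}\},\ p\ne3,\\ 2&A=\{{\rm irr}\},\ p=3,\end{cases}\qquad\quad g'=\begin{cases}g&n\ge1,\\ g-h-1&n=0.\end{cases}$$

Let $c$ be the minimum of $3k-1$ over those $k\in A$ for which $K_k=T(2)$ and either $p=0$ or $p>2k+1$. Put $c=\infty$ if there is no such $k$.

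**Theorem B.** *Assume $p\ne2$ if ${\rm irr}\in A$. Then*

$$2\min(\lfloor g'/w\rfloor,c)+1\ \le\ \rho(\Phi_A)\ \le\ 2\min(\lfloor g/h\rfloor,c)+1,$$

*where $\lfloor g/h\rfloor$ is to be read as $3g-3+n$ if $h=0$.*

Thus, unless ${\rm irr}\in A\subset\{{\rm irr},1,2\}$, the range is determined exactly for $n\ge1$, and to within four degrees for $n=0$.

**Theorem C.** *Suppose $K_k=U(1)$ for all integers $k\in A$. Let $p$ be a prime, with $p\neq 2$ if ${\rm irr}\in A$ or $A=\{1\}$. Then $\Phi_A$ is split surjective on $H_i(-;\mathbb Z_{(p)})$ for $i\le2\lfloor g'/w\rfloor+1$.*

Split surjectivity of a map of finitely generated modules can be checked one prime at a time. So for $n\ge1$:

- $H_i(Q\mathbb{CP}^\infty;\mathbb Z)$ splits off $H_i(\overline{\mathcal M}_{g,n};\mathbb Z)$ through $\Phi_h^0$ for $h\ge2$ and $i\le2\lfloor g/h\rfloor+1$;
- $H_i(QBN(2)^V;\mathbb Z[\frac16])$ splits off $H_i(\overline{\mathcal M}_{g,n};\mathbb Z[\frac16])$ for $i\le2g+1$.

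The restriction on $p$ in Theorem B is necessary.

**Theorem D.** *The map $\Phi_{\rm irr}$ is never surjective on $H_6(-;\mathbb F_2)$. If $n\ge1$ or $g$ is odd, it is not surjective on $H_4(-;\mathbb F_2)$.*

So the statement quoted above from [EG] needs correcting for $\Phi_{\rm irr}$ in characteristic 2. Section 7 locates the error. The exact value of $\rho(\Phi_{\rm irr})$ for $p\ne2$ is not determined here.

### Method

We do not use homological stability. We realise $H_{2d}(X)$ by explicit families of genus $wd$. We then realise products and Dyer–Lashof operations, at no further cost in genus, by attaching these families to a tree of rational curves on which a Sylow subgroup of a symmetric group acts.

Restricting to symmetric boundary families is an idea from [EG]. The building block of our trees, $\mathbb P^1$ marked at $\infty$ and at the $p$-th roots of unity, is the curve used to define quantum Steenrod operations; see [SW].

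## 2. Pontrjagin–Thom maps of glued families

Let $K$ be one of our three groups. A *$K$-cycle* on a closed manifold $M$ consists of an immersion $f:Z\to M$ of a closed manifold and a principal $K$-bundle $P$ on $Z$. We require that each component of $Z$ either has codimension 0, or comes with an isomorphism from its normal bundle to the line bundle $V_P$. A cycle defines a stable map

$$\phi(Z):M_+\to Z^{\nu_f}\to BK^V,$$

where the zero section is used on components of codimension 0. We also write $\phi(Z)$ for the adjoint map $M\to QBK^V$.

Call a smooth map $j:N\to M$ of closed manifolds *clean* if, near each point of $N\times_MZ$, it either maps into the corresponding local branch of $Z$ or is transverse to it. Then $j^*Z=N\times_MZ$ is a cycle on $N$. The next lemma combines transverse naturality with the transfer lemma of [EG, §5.6].

**Lemma 1.** *If $j$ is clean, then $\phi(j^*Z)\simeq\phi(Z)\circ j$.*

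*Proof.* Consider data consisting of a local diffeomorphism $q:U\to M$, a $K$-bundle $P$ on $U$, and a section $s$ of $V_P$ with compact zero set. Choose an embedding $e:U\to\mathbb R^r$ and a compact neighbourhood $U_0$ of the zero set. For small $\epsilon$, define $M_+\wedge S^r\to BK^V\wedge S^r$ by

$$(q(u),\,e(u)+v)\longmapsto(s(u)/\epsilon,\ v/\epsilon)\qquad(u\in U_0,\ |s(u)|<\epsilon,\ |v|<\epsilon),\tag{1}$$

sending all other points to the base point. The stable class of this map is independent of the choices. It depends only on the data near the zero set, and it commutes with arbitrary pullback.

To obtain $\phi(Z)$, take $U$ to be an immersed tubular neighbourhood of $Z$, and $s$ its tautological section, which is zero on components of codimension 0.

Pull these data back along a clean $j$. The zero set becomes $j^*Z$. Near each of its components, the section is either identically zero or transverse to zero. In the second case it identifies a neighbourhood of the component with a neighbourhood of the zero section of $V_P$. So near its zero set the pullback is tubular neighbourhood data for $j^*Z$. ∎

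Each stack $\mathfrak M=\overline{\mathcal M}_{g,n}$ has the form $[W/U(r)]$ with $W$ a closed manifold. For example, take the unitary frames in $H^0(C,\omega_C(\sum x_i)^{\otimes3})$. Let $\rm St$ be a highly connected Stiefel manifold with free $U(r)$-action. We call the bundle $W\times_{U(r)}{\rm St}\to\mathfrak M$ an *approximation*.

Every homology class of $\mathfrak M$, and every smooth map from a closed manifold to $\mathfrak M$, lifts to some approximation. On an approximation, the maps of [EG] are the classical Pontrjagin–Thom maps, by their defining property [EG, §3.3]. Hence Lemma 1 also holds with target $\mathfrak M$.

A local branch of $\xi_\alpha$ is the zero locus of the smoothing parameter of a node. Therefore families obtained by gluing fixed curves and universal curves over a product of approximations, or of the manifolds $\overline{\mathcal M}_{0,m}$, are clean.

Call the marked point of a curve in $\overline{\mathcal M}_{a,1}$ its *root*. Define

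$$\Psi_a:\overline{\mathcal M}_{a,1}\to QX$$

like $\Phi_A$, except that the whole curve also counts as a tail. Precisely, its $\alpha$-component is:

- the Pontrjagin–Thom map, if $\alpha={\rm irr}$ or $\alpha<a$;
- constant, if $\alpha>a$;
- $\phi(\mathrm{id})$, if $\alpha=a$, where the two lines are the trivial line and (on the tail side) the tangent line at the root.

Now let $T$ be a stable curve with marked points $t_1,\dots,t_m$ and $n$ further marked points. Let $G\subset\Sigma_m$ act on $T$, permuting the $t_i$ accordingly and fixing the other marked points. Let $B_i\to\overline{\mathcal M}_{a_i,1}$ be approximations depending only on the orbit of $i$, and let $E$ be a closed free $G$-manifold. Attach the $i$-th curve, which we call a *piece*, to $t_i$ at its root. If the total genus is $g$, this gives

$$j:N=E\times_G\prod_iB_i\longrightarrow\overline{\mathcal M}_{g,n}.$$

**Lemma 2.** *Suppose that*

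1. *the stabiliser of each $t_i$ acts trivially on the tangent line at $t_i$;*
2. *in every glued curve, each nonseparating node and each tail with genus in $A$ is contained in one piece.*

*Then $\Phi_A\circ j$ is homotopic to*

$$N\xrightarrow{\ \prod\Psi_{a_i}\ }E\Sigma_m\times_{\Sigma_m}(QX)^m\xrightarrow{\ \theta\ }QX,$$

*where $\theta$ is the infinite loop structure map.*

*Proof.* Let $\tilde N=E\times_G(\prod B_i\times\{1,\dots,m\})$, an $m$-sheeted covering of $N$. Projection to the selected factor is a submersion $u$ from $\tilde N$ to a disjoint union of the $B_i$, one for each orbit.

By hypothesis 2, the cycle $j^*\xi_\alpha$ is the pullback under $u$ of the cycles defining the $\Psi_{a_i}$, regarded as a cycle on $N$. When a tail is a whole piece, hypothesis 1 shows that the two $K_\alpha$-bundles agree.

Pontrjagin–Thom maps compose, and that of a covering is its transfer. So by Lemma 1, $\Phi_A\circ j$ is adjoint to the transfer of $\tilde N\to N$ followed by the stable map $\Psi\circ u$. The standard description of the transfer in terms of $\theta$ [Ad, Ch. 4] is exactly the displayed composite. ∎

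Take $m=1$ and $T$ smooth of genus $a'-a$ with two marked points. We obtain

$$\operatorname{im}(\Psi_a)_*\subset\operatorname{im}(\Psi_{a'})_*\qquad(a<a').\tag{2}$$

Indeed, Lemma 2 handles the components $\alpha={\rm irr}$ and $\alpha<a'$. The other components are null on this family, since the tangent line at the new root is trivial.

## 3. Powers of the cotangent class

We use the standard integrals [Wi, Ko]

$$\int_{\overline{\mathcal M}_{0,m}}\prod\psi_i^{a_i}=\binom{m-3}{a_1,\dots,a_m},\qquad\int_{\overline{\mathcal M}_{k,1}}\psi^{3k-2}=\frac1{24^k\,k!}.$$

**Lemma 3.** *Let $k,b\ge1$.*

*(a) If $b\le\max(1,2k-2)$, then $\psi^b$ takes the value 1 on some class in $H_{2b}(\overline{\mathcal M}_{k,1};\mathbb Z)$.*

*(b) The class $\psi^b\in H^{2b}(\overline{\mathcal M}_{k,1};\mathbb F)$ is nonzero if and only if $b\le3k-2$ or $0<p\le2k+1$.*

*Proof.* (a) For $k=1$, use a general pencil of plane cubics, marked at a base point. For $k\ge2$, glue $k$ pairs of points to get $\overline{\mathcal M}_{0,2k+1}\to\overline{\mathcal M}_{k,1}$, and push forward the Poincaré dual of $\psi^{2k-2-b}$.

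(b) Suppose $0<p\le2k+1$. There is a smooth curve of genus between 1 and $k$ with an automorphism of order $p$ having at least two fixed points. For $p=2$ take an elliptic curve. For odd $p$ take $y^2=x^p+1$, with $x\mapsto\zeta_px$. Mark one fixed point and, if necessary, attach a tail with trivial action at another to reach genus $k$.

The resulting map $B(\mathbb Z/p)\to\overline{\mathcal M}_{k,1}$ pulls $\psi$ back to the Chern class of a faithful character. All powers of this class are nonzero mod $p$.

Now suppose $p>2k+1$. We claim that no $C\in\overline{\mathcal M}_{k,1}$ has an automorphism $\gamma$ of order $p$. Since $H^1(C;\mathbb Z)$ has rank at most $2k<p-1$, such a $\gamma$ acts trivially on it. Hence it acts trivially on $H^1$ of the dual graph and of the normalisation.

As $p$ is odd, $\gamma$ reverses no edge. By the Hopf trace formula it therefore moves equally many vertices and edges. A moved vertex is unmarked and has genus 0, so its valence is at least 3, and all its edges are moved. Thus there are at least $3/2$ times as many moved edges as moved vertices, and so nothing is moved.

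So $\gamma$ preserves each normalised component, of genus $q$ say, and fixes its special points. By stability there are more than $2-2q$ of these. A nontrivial automorphism acting trivially on $H^1$ has exactly $2-2q$ fixed points, by the Lefschetz formula. Thus $\gamma=1$, which proves the claim.

Consequently the stack and its coarse space have the same $\mathbb Z_{(p)}$-homology. The coarse space is a compact variety of dimension $3k-2$, so $\psi^{3k-1}=0$. On its fundamental class, $\psi^{3k-2}$ has value $1/(24^kk!)$, or twice this if $k=1$. This is a unit in $\mathbb Z_{(p)}$. The same argument over $\mathbb Q$ treats $p=0$. ∎

## 4. Realising the generators

In Sections 4 and 5, $R$ is either a prime field as in Theorem B, or $\mathbb Z_{(p)}$ as in Theorem C. Let $\mathbb F$ be its residue field. Since 2 is invertible when ${\rm irr}\in A$, the module $\tilde H_*(X;R)$ is free, of finite type, and concentrated in positive even degrees. Let

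$$\sigma:\tilde H_*(QX;R)\to\tilde H_*(X;R)$$

be induced by the counit $\Sigma^\infty QX\to\Sigma^\infty X$. It is split by $X\to QX$.

**Proposition 4.** *For $1\le d\le c$, the map $\sigma\circ(\Psi_{wd})_*:H_{2d}(\overline{\mathcal M}_{wd,1};R)\to H_{2d}(X;R)$ is surjective.*

*Proof.* Let $F=(F_\alpha)\in H^{2d}(X;\mathbb F)$ annihilate the image. By Nakayama's lemma it suffices to prove $F=0$. By (2), $F$ evaluates to zero on every $R$-homology class of every rooted family of genus at most $wd$.

Let $x,y$ be the Chern classes of the two tangent lines at a node, with $y$ on the tail side. Each is the negative of a $\psi$-class. Restriction to the zero section identifies $F_\alpha$ with a homogeneous polynomial of degree $d$,

$$F_\alpha=(x+y)f_\alpha=\sum_{a+b=d}F_\alpha^{a,b}x^ay^b.$$

This polynomial is symmetric for $N(2)$, and is a multiple of $(x+y)^d$ for $U(1)$.

By Lemma 1, the pullback of $F$ to a clean family is a sum of contributions. A node of type $\alpha$ present throughout the family contributes $F_\alpha(x,y)$. A node appearing along a divisor contributes the pushforward of $f_\alpha(x,y)$. If the total genus $a$ lies in $A$, the root contributes $F_a(0,y)$. This has the following consequence.

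$(*)$ Join a family over $B_1$ to a family over $B_2$, and evaluate on $z_1\times z_2$ with both factors of positive degree. Then only the joining nodes contribute, since every other contribution is pulled back from one factor.

To *close off* $s$ marked points of a curve means to identify them in pairs, attaching a fixed smooth elliptic tail if one point is left over. This adds $\lceil s/2\rceil$ to the genus.

**Step 1: if ${\rm irr}\in A$, then $F_{\rm irr}=0$.**

First suppose $w=1$ and $d\le2$. Then $A=\{\rm irr\}$, $p\ne2,3$, and $F_{\rm irr}=\lambda(x+y)^d$ for a scalar $\lambda$.

- For $d=1$, a pencil of cubics gives the value $12\lambda$.
- For $d=2$, use $\overline{\mathcal M}_{0,5}\to\overline{\mathcal M}_{2,1}$, gluing two pairs of points. Each glued pair contributes $\lambda\int(\psi_i+\psi_j)^2=6\lambda$. Eight of the ten boundary divisors give nonseparating nodes, and each contributes $-\lambda$. The total is $4\lambda$.

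In both cases $\lambda=0$. We exclude these cases for the rest of Step 1.

Let $a,b\ge1$ with $a+b=d$. Over $\overline{\mathcal M}_{0,a+3}\times\overline{\mathcal M}_{0,b+3}$, join the two curves at two nodes. Sets of $a+1$ and $b+1$ points remain. Choose the root among them, from a set of odd size if there is one, and close off the other points on each side. The genus is $\lfloor d/2\rfloor+2\le wd$. By $(*)$ the value is $2(-1)^dF_{\rm irr}^{a,b}$.

Hence $F_{\rm irr}=\lambda(x^d+y^d)$ for a scalar $\lambda$. If $d$ is even, divisibility by $x+y$ forces $\lambda=0$. So let $d$ be odd. Then $f_{\rm irr}=\lambda\sum_i(-1)^ix^iy^{d-1-i}$.

Over $\overline{\mathcal M}_{0,d+3}$, partition the points into $r$ blocks of even size, all but the first of size two. Attach the points of the first block to a fixed $\mathbb P^1$ carrying the root. Identify the two points in each other block.

Each of the $d+3$ points contributes $-\lambda$. The node along the boundary divisor $D_S=D_{S^c}$ is nonseparating exactly when $S$ is not a union of blocks. In that case it contributes $\int_{D_S}f_{\rm irr}=(-1)^{|S|}\lambda$. Counting the points as the case $|S|=1$, the total nonseparating contribution is

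$$\frac\lambda2\sum_{S\text{ not a union of blocks}}(-1)^{|S|}=\frac\lambda2(0-2^r)=-2^{r-1}\lambda.\tag{3}$$

If $A=\{\rm irr\}$, take all blocks of size two. The genus is $(d+3)/2\le wd$.

Otherwise $w\ge3$, and we take $r=1$. The genus is $d+2\le wd$. This family has no tails and a trivial root line, so the other $F_\alpha$ contribute nothing.

In either case $\lambda=0$.

**Step 2: $F_k=0$ for every integer $k\in A$.**

By induction on $k$, assume $F_{k'}=0$ for all $k'<k$. We first show that $F_k^{d,0}=0$ or $F_k^{0,d}=0$.

*Case (i): $d=1$ or $(d,k)=(2,2)$.* On $\overline{\mathcal M}_{k,1}$ the class $F$ pulls back to $F_k^{0,d}(-\psi)^d$. Lemma 3(a) gives $F_k^{0,d}=0$.

*Case (ii): $d\ge2$, $w\ge2$ and $(d,k)\ne(2,2)$.* Over $\overline{\mathcal M}_{0,d+3}$, attach a fixed smooth genus $k$ tail at one point. Attach the other $d+2$ points to a fixed $\mathbb P^1$ carrying the root.

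The genus is $k+d+1$. This is at most $wd$: for $w\ge3$ use $k\le w$ and $d+1\le3(d-1)$, and for $w=2$ use $k+1\le d$. The attached tail is the only tail in any fibre, so the value is $(-1)^dF_k^{d,0}$.

*Case (iii): $d\ge2$ and $w=1$.* Here $A=\{1\}$. Over $\overline{\mathcal M}_{0,d+3}$, take one point as root, identify two pairs of points, and attach fixed smooth elliptic tails at the other $d-2$ points. The genus is $d$.

Each fixed tail contributes $(-1)^dF_1^{d,0}$. The only other genus one tails appear along the two divisors where an identified pair collides. Each of these contributes $(-1)^{d-1}F_1^{d,0}$. Hence $(d-4)F_1^{d,0}=0$.

For $d\ge3$ there is a second family. Attach two points to a fixed $\mathbb P^1$ carrying the root, identify two pairs, and attach $d-3$ elliptic tails. The genus is again $d$, and we get $(d-5)F_1^{d,0}=0$.

Thus $F_1^{d,0}=0$ unless $d=p=2$. In that case $R=\mathbb F_2$ by our hypotheses. Lemma 3(b) gives $\psi^2\ne0$ on $\overline{\mathcal M}_{1,1}$, so $F_1^{0,2}=0$ as in case (i).

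If $K_k=U(1)$, the vanishing of either extreme coefficient gives $F_k=0$.

Suppose $K_k=T(2)$, so that $R$ is a field. Let $a,b\ge1$ with $a+b=d$. Since $b\le c-1$, Lemma 3(b) gives a class $z$ on an approximation $B\to\overline{\mathcal M}_{k,1}$ with $\langle\psi^b,z\rangle=1$.

Over $\overline{\mathcal M}_{0,a+3}\times B$, attach the genus $k$ curve at one point, take a second point as root, and close off the remaining $a+1$ points. The genus is at most $k+a\le k+d-1\le wd$. By $(*)$, the value on $[\overline{\mathcal M}_{0,a+3}]\times z$ is $(-1)^dF_k^{a,b}$.

So $F_k$ has at most one nonzero coefficient. Being divisible by $x+y$, it is zero. ∎

## 5. The lower bounds and the splitting

We use the following facts about a connected space $X$, with field coefficients [CLM, Part I].

- There is an isomorphism
$$H_*(QX)\cong\bigoplus_{m\ge0}H_*(\Sigma_m;\tilde H_*(X)^{\otimes m}).\tag{4}$$
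- In the little cubes model of $QX$, the homology of the subspace of configurations with at most $m$ cubes maps onto the summands indexed by $0,\dots,m$.
- The kernel of $\sigma$ is spanned by products of, and Dyer–Lashof operations $\beta^\epsilon Q^s$ on, classes of lower degree.

Let $y_j\in C_{2d_j}(QX;R)$ be singular cycles such that the $\sigma[y_j]$ form a basis of $\tilde H_*(X;R)$. For a finitely supported sequence $\mathbf m=(m_j)$ of nonnegative integers, put

$$\Sigma_{\mathbf m}=\prod_j\Sigma_{m_j},\qquad |\mathbf m|=\sum_j m_jd_j.$$

The tensor $\bigotimes y_j^{\otimes m_j}$ is $\Sigma_{\mathbf m}$-invariant, because all degrees are even. So $b\mapsto\theta_*(b\otimes\bigotimes y_j^{\otimes m_j})$ defines a map

$$\Theta:\bigoplus_{\mathbf m}H_{*-2|\mathbf m|}(\Sigma_{\mathbf m};R)\to H_*(QX;R).$$

**Lemma 5.** *$\Theta$ is an isomorphism.*

*Proof.* The complex $C_*(QX;R)$ is an algebra over the chains on the infinite little cubes operad. The map $\Theta$ is induced by the map from the free algebra on generators sent to the $y_j$.

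First let $R$ be a field. The image of $\Theta$ is closed under products and Dyer–Lashof operations. If it contains everything of degree less than $i$, it therefore contains $\ker\sigma$ in degree $i$. It also contains the $[y_j]$, so it contains everything in degree $i$. Thus $\Theta$ is onto. By (4), its source and target have the same finite dimension in each degree.

For $R=\mathbb Z_{(p)}$, the underlying map of free chain complexes is a quasi-isomorphism mod $p$, by the field case. Its cone has finitely generated homology in each degree, so the cone is acyclic. ∎

*Proof of Theorem C and of the lower bound in Theorem B.* Put $D=\min(\lfloor g'/w\rfloor,c)$. By Proposition 4, we can choose each $y_j$ with $d_j\le D$ to be the image under $\Psi_{wd_j}$ of a singular cycle $z_j$ on an approximation $B_j\to\overline{\mathcal M}_{wd_j,1}$. Choose the remaining $y_j$ from $X$.

In degrees at most $2D+1$, only summands with $|\mathbf m|\le D$ occur in Lemma 5. So it suffices to lift $\Theta$, on each such summand, to an $R$-linear map into $H_*(\overline{\mathcal M}_{g,n};R)$. The summand $\mathbf m=0$ is trivial, so let $\mathbf m\ne0$.

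Let $G$ be a Sylow $p$-subgroup of $\Sigma_{\mathbf m}$, with $G$ trivial if $p=0$. It is a product, over its orbits on the $m=\sum m_j$ letters, of iterated wreath products $G_r=\mathbb Z/p\wr\dots\wr\mathbb Z/p$ acting on $p^r$ letters.

For $r\ge1$ we construct a stable genus zero curve $T_r$ with a root, $p^r$ leaves and a $G_r$-action. Let $T_1=\mathbb P^1$, with root $\infty$, with the $p$-th roots of unity as leaves, and with the rotation action. Obtain $T_r$ by attaching a copy of $T_{r-1}$, at its root, to each leaf of $T_1$. An element of $G_r$ fixing a leaf acts as the identity on the component containing that leaf.

Take a fixed smooth curve $S$ of genus $g-w|\mathbf m|$, carrying the $n$ marked points and the trivial action. For each orbit of size $p^r>1$, attach $T_r$ to $S$ at its root. For each orbit of size one, mark a leaf on $S$. Call the result $T$.

The component $S$ is unstable only if it has genus 0, $n=1$, and there is one orbit. In that case omit $S$ and use the root of $T_r$ as the marked point. If also $m=1$, no gluing is needed, since $\Psi_g=\Phi_A$.

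Attach the families $B_j$ at the corresponding leaves. The total genus is $g$, and hypothesis 1 of Lemma 2 holds by construction.

For hypothesis 2, note that all nodes outside the pieces are separating. A tail not contained in one piece is of one of two kinds.

- It does not contain $S$. Then it contains at least two whole pieces, so its genus is at least $2w>h$.
- It contains $S$. Then $n=0$, and its genus is at least $g-g'=h+1$.

So Lemma 2 applies. Taking $E$ highly connected, consider

$$H_{*-2|\mathbf m|}(G;R)\to H_*(N;R)\to H_*(\overline{\mathcal M}_{g,n};R),\qquad b\mapsto j_*\Big(b\otimes\bigotimes z_j^{\otimes m_j}\Big).$$

By Lemma 2, its composite with $(\Phi_A)_*$ is the map $H_*(G;R)\to H_*(\Sigma_{\mathbf m};R)$ followed by $\Theta$. The index of $G$ is a unit in $R$, so the transfer gives a section of $H_*(G;R)\to H_*(\Sigma_{\mathbf m};R)$. This provides the required lift. ∎

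The lifts exist in all degrees. For example, take $A=\{\rm irr\}$, $p\ge5$, $n\ge1$ and $m\le g$. Then $H_{i-2m}(\Sigma_m;\mathbb Z_{(p)})$ is a direct summand of $H_i(\overline{\mathcal M}_{g,n};\mathbb Z_{(p)})$ for every $i$.

## 6. The upper bounds

If $\Phi_A$ is surjective in some degree, so is each of its factors. It therefore suffices to treat single factors.

**The number of sheets.** Suppose every fibre of $\xi_\alpha$ has at most $m$ points. On any approximation, compactness shows that the same bound holds for a sufficiently thin immersed tubular neighbourhood. Formula (1) then factors the Pontrjagin–Thom map through configurations of at most $m$ little cubes.

By (4), the image in homology misses the summand indexed by $m+1$. That summand is nonzero in degree $2m+2$, because $H_2(X_\alpha;\mathbb F)\ne0$. Hence $\rho\le2m+1$.

A stable curve has at most $3g-3+n$ nodes, which gives the bound for $\Phi_{\rm irr}$.

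For $\xi_h$ we may take $m=\lfloor g/h\rfloor$, because distinct tails of genus $h$ have no common component. Indeed, two tails with a common component are either nested or cover the curve. If they are nested, their difference is an unmarked genus zero subcurve attached at two nodes, contradicting stability. If they cover the curve, then $n=0$ and $h\le g/2$, and their intersection is such a subcurve.

**Nilpotence.** Suppose $K_k=T(2)$, and $p=0$ or $p>2k+1$. The class $\sigma^*((x+y)y^{3k-1})\in H^{6k}(QX_k;\mathbb F)$ is nonzero. It pulls back to $(\xi_k)_!(y^{3k-1})$, which vanishes by Lemma 3(b). Hence $\rho(\Phi_k^1)\le6k-1$.

This completes the proof of Theorem B, and with it parts 1–3 of Theorem A. ∎

## 7. The nonseparating divisor in characteristic 2

In this section $X=BN(2)^V$, and coefficients are $\mathbb F_2$ unless stated otherwise. Let $U$ be the Thom class, and let $\tau\in H^1(BN(2))$ classify the double cover $BT(2)\to BN(2)$. Since $N(2)\to\Sigma_2$ splits, all powers of $\tau$ are nonzero. We have

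$$\Phi_{\rm irr}^*\sigma^*(U\tau^i)=(\xi_{\rm irr})_!(\tau^i).$$

*Proof of Theorem D.* Let $\pi:\mathcal C\to\overline{\mathcal M}_{g,n}$ be the universal curve. Its total space is smooth, and the locus $Z$ of nodes is smooth of complex codimension two. Put $e=c_1(\omega_\pi)$. There are exact sequences [Mu, §5]

$$0\to\pi^*\Omega_{\overline{\mathcal M}_{g,n}}\to\Omega_{\mathcal C}\to\Omega_\pi\to0,\qquad0\to\Omega_\pi\to\omega_\pi\to\omega_\pi|_Z\to0.$$

As a sheaf on $\mathcal C$, a line bundle on $Z$ has integral Chern classes $c_1=0$ and $c_2=-[Z]$. So $c(\Omega_\pi)=1+e+[Z]+\cdots$. The stable normal bundle of $\pi$ therefore has total Stiefel–Whitney class

$$W=c(\Omega_\pi)^{-1}=1+e+(e^2+[Z])+\cdots.$$

We apply the Wu formula ${\rm Sq}(\pi_!a)=\pi_!({\rm Sq}(a)\,W)$ of [AH] over an approximation, with $a=e$. Since $\pi_!e$ has degree zero,

$$0={\rm Sq}^4(\pi_!e)=\pi_!\big(e(e^2+[Z])+e^2\cdot e\big)=(\pi|_Z)_!(e|_Z).$$

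The residue identifies $\omega_\pi|_Z$ with the complex sign line bundle of the double cover of $Z$ given by the two branches. Write $\tau$ also for the class of this cover. Then $e|_Z=\tau^2$, so

$$(\pi|_Z)_!(\tau^2)=0.\tag{5}$$

Suppose $n\ge1$ or $g$ is odd. Then the two branches at a separating node are distinguished by markings or by genus, so $\tau=0$ on the separating components of $Z$. Equation (5) becomes $(\xi_{\rm irr})_!(\tau^2)=0$. Thus $\Phi_{\rm irr}^*$ kills the nonzero class $\sigma^*(U\tau^2)$ of degree 4.

If $n=0$ and $g$ is even, (5) says instead that $(\xi_{\rm irr})_!(\tau^2)=\xi'_!(\tau^2)$, where

$$\xi':[(\overline{\mathcal M}_{g/2,1})^2/\Sigma_2]\to\overline{\mathcal M}_g.$$

Put $\delta=(\xi_{\rm irr})_!1$. The maps $\xi'$ and $\xi_{\rm irr}$ are transverse, and a nonseparating node selects one half of the curve. So $\xi'^*\delta$ is a transfer from the double cover, and it is killed by $\tau$.

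Hence $\delta\cdot(\xi_{\rm irr})_!(\tau^2)=0$ for all $(g,n)$. This class is the pullback of $\sigma^*U\cdot\sigma^*(U\tau^2)\in H^6(QX)$. Both factors are primitive. So the restriction of their product along the sum map $X\times X\to QX$ has component $U\otimes U\tau^2\ne0$ in bidegree $(2,4)$. Thus $\Phi_{\rm irr}^*$ has a kernel in degree 6. ∎

*Proof of Theorem A, part 4.* It remains to prove surjectivity in degrees at most 3. In these degrees $\tilde H^*(QX)$ has basis $\sigma^*U$, $\sigma^*(U\tau)$, by (4). By Lemma 2 with one piece, it suffices to detect each class on a rooted family of genus at most 3.

The computation (3) is valid over $\mathbb Z$. With $d=r=1$ it gives a genus 3 family on which $\delta$ has degree $-1$. This detects $\sigma^*U$.

For the other class, use the weighted projective stack $\overline{\mathcal M}_{1,1}=\mathbb P(4,6)$. Its integral cohomology is $\mathbb Z[\psi]/(24\psi^2)$, and $\delta=12\psi$. The source of $\xi_{\rm irr}$ is $B\Sigma_2$. The involution acts by $-1$ on the tangent line at the marked point, so $\xi_{\rm irr}^*\psi=\beta\tau$, where $\beta$ is the integral Bockstein. Therefore

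$$\beta\,(\xi_{\rm irr})_!\tau=(\xi_{\rm irr})_!\,\xi_{\rm irr}^*\psi=12\psi^2\ne0,$$

and so $(\xi_{\rm irr})_!\tau\ne0$. ∎

The step of [EG] that fails is in §5.5. There $H^*(BN(2);\mathbb F_2)$ is given the relation $\tau^3=0$, and the Euler class $e(V)$ is deduced not to be a zero divisor. In fact $\tau$ is not nilpotent. Moreover $e(V)$ is, mod 2, the transfer of $x$ from $BT(2)$, so $\tau\,e(V)=0$. The other cases of their theorem are unaffected.
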